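# SHARP DECAY OF ROTATIONAL SOLUTIONS OF THE VECTOR BURGERS' EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cole-Hopf transformation solves the vector Burgers' equation for irrotational flow. We use it to control flows of arbitrary vorticity and size in $n\ge2$ dimensions. For every $p>n$ we determine, up to constant factors, the largest speed that data of given $L^p$ norm can produce, at all times and all viscosities. The resulting decay rate, $t^{-1/(p-n+2)}$, is slower than that of irrotational flow and, for $n\ge3$, slower than that of the heat equation. It is attained by jets with cylindrical symmetry.

## 1. Introduction

The vector Burgers' equation in $\mathbb R^n$ is

$$\partial_tu+u\cdot\nabla u=\nu\Delta u,\qquad u(x,0)=u_0(x). \tag{1}$$

Cole [4] and Hopf [7] solved it for $n=1$. Nerney, Schmahl and Musielak [11] showed that, in any orthogonal coordinates, its irrotational solutions are

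$$u=-2\nu\,\nabla\theta/\theta,\qquad \partial_t\theta=\nu\Delta\theta, \tag{2}$$

and used this formula to follow the decay of two radial flows.

When vorticity is present, eq. (2) is lost. Momentum is not conserved, and there is no energy inequality. The maximum principle still gives global solutions, a fact which goes back to Kiselev and Ladyzhenskaya [10]; see Pooley and Robinson [12] for rough periodic data and Unterberger [14] for bounded data in $\mathbb R^n$. For data in $L^p$ with $p>n$, Kato's method [9] gives the decay rate of the heat equation, but only during an initial period in which the non-linear term is small. Zhao [15] has recently proved decay for small rotational perturbations of a steady exterior flow. Large-data $L^p$ estimates are known for a scalar multi-dimensional Burgers' equation [13], but they use its conservation form. We have found no such estimate for eq. (1) in the literature.

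Throughout, $n\ge2$, and $u_0$ is smooth and bounded together with its derivatives. Eq. (1) then has a unique global classical solution with $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$ bounded [14]. The constants in our main result do not depend on these bounds. We write $f_+=\max(f,0)$.

**Theorem.** *Let $n<p<\infty$. There are positive constants $c$ and $C$, depending only on $n$ and $p$, with the following properties. If $\lambda,t>0$ and $\|u(t)\|_\infty\ge4\lambda$, then*

$$I:=\int\Big(\frac{|u_0|}{\lambda}-1\Big)_+^p\,dx\ \ge\ c\,\min\Big\{(\nu t)^{n/2},\ \lambda t\,\Big(\frac\nu\lambda\Big)^{n-1}\Big\}. \tag{3}$$

*Moreover, for all $K,t,\nu>0$,*

$$c\,\Phi\ \le\sup_{\|u_0\|_p\le K}\|u(t)\|_\infty\ \le\ C\,\Phi, \tag{4a}$$

*where*

$$\Phi=\max\Big\{\frac K{(\nu t)^{n/2p}},\ \Big(\frac{K^p}{\nu^{n-1}t}\Big)^{\gamma}\Big\},\qquad \gamma=\frac1{p-n+2}. \tag{4b}$$

The two volumes in eq. (3) are those of a diffusive ball and of a needle of length $\lambda t$ and viscous thickness $\nu/\lambda$. For $n=2$ they coincide, and the linear estimate $\|u(t)\|_\infty\le C(\nu t)^{-1/p}\|u_0\|_p$ holds for data of every size. For $n\ge3$ the needle governs the decay at large times.

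Replacing $u$ by $u/\nu$ and $t$ by $\nu t$, we take $\nu=1$ from now on. The equation is then invariant under

$$u(x,t)\to k\,u(kx,k^2t),\qquad k>0. \tag{5}$$

Two classical consequences of the one-dimensional formula will be needed, and we derive them here. Let $g(\xi,t)$ solve $g_t+gg_\xi=g_{\xi\xi}$ with initial value $b+h(\xi)$. Here $b$ is constant, $h\ge0$ is Lipschitz with $|h'|\le\Lambda$, and $\int h\le N$. A Galilean transformation reduces the calculation to $b=0$. Then

$$g=-2\theta_\xi/\theta,\qquad \theta=e^{t\Delta}\theta_0,\qquad\theta_0=\exp\Big(-\frac12\int_{-\infty}^\xi h\Big)\in[e^{-N/2},1]. \tag{6}$$

Let $\langle\cdot\rangle$ be the average over $w$ with weight proportional to $e^{-w^2/4t}\theta_0(\xi-w)$. Differentiation gives

$$g=\frac{\langle w\rangle}t,\qquad \frac{2\theta_{\xi\xi}}\theta=\frac{\langle w^2\rangle}{2t^2}-\frac1t,\qquad g_\xi=\frac{g^2}2-\frac{2\theta_{\xi\xi}}\theta. \tag{7}$$

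Hence $g_\xi\le1/t$, which is Oleinik's inequality. Also $g\ge0$ and $\int g\,d\xi\le N$. If $g=A$ at some point, the area under its graph to the left of that point is at least $A^2t/2$. For general $b$ we conclude that

$$g\le b+\sqrt{2N/t}. \tag{8}$$

Next, the area under the graph of $h$ shows that $h^2\le\Lambda N$. Thus $|2\theta_0''|\le\Lambda(1+N/2)\theta_0$, and the heat flow preserves this inequality. In particular $g_\xi$ is bounded. By Jensen's inequality,

$$\exp\big(\langle w^2\rangle/8t\big)\le\langle e^{w^2/8t}\rangle\le\sqrt2\,e^{N/2},$$

so $\langle w^2\rangle\le4t(N+\ln2)$. Using both bounds in eq. (7), we obtain

$$-g_\xi\le(1+2N)\min(\Lambda,1/t). \tag{9}$$

Section 2 proves eq. (3) and the upper bound in eq. (4a). Section 3 proves the lower bound, and Section 4 gives two applications.

## 2. The Extension to Rotational Flow

For a fixed solution $u$, let

$$L=\partial_t+u\cdot\nabla-\Delta. \tag{10}$$

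We use the maximum principle in the following form [6, Chapter 2]. Suppose that $v$ is continuous and bounded above on a time strip, and that $Lv\le Vv$ classically, with $V$ bounded. If $v\le0$ initially, then $v\le0$ throughout.

For bounded continuous $f$, let $S(t,\tau)f$ be the bounded solution of $Lv=0$ that equals $f$ at time $\tau$. Every Cartesian component of $u$ solves this equation, so

$$|u(t)|\le S(t,\tau)|u(\tau)|. \tag{11}$$

In particular $\|u(t)\|_\infty$ is non-increasing.

### A. Comparison with a Plane Cole-Hopf Flow

Let $\hat e$ be a unit vector, and let $g$ be the solution of Section 1, started at time $\tau$. The difference $v=u\cdot\hat e-g(x\cdot\hat e,t)$ satisfies

$$Lv=-\big(g_t+(u\cdot\hat e)g_\xi-g_{\xi\xi}\big)=-g_\xi\,v. \tag{12}$$

This holds whatever the vorticity may be. Eq. (9) and the maximum principle give

$$u\cdot\hat e\le g+E\,S(t,\tau)\big[v(\tau)_+\big],\qquad E=\exp\Big((1+2N)\int_0^{t-\tau}\min(\Lambda,1/s)\,ds\Big). \tag{13}$$

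Thus the inequality $u\cdot\hat e\le g$ persists if it holds at time $\tau$. The last term will let us use the comparison when it holds only locally.

### B. Comparison with the Heat Equation

Let $f\ge0$ be bounded and continuous, and let $H=e^{(t-\tau)\Delta}(f^p)+\beta$ with a constant $\beta>0$. For a function $\varphi(y,t)\ge0$, put $Z=H^{1/p}e^\varphi$ and $\zeta=\nabla H/(pH)$. Then

$$\frac{LZ}Z=\varphi_t-\Delta\varphi+u\cdot\nabla\varphi-|\nabla\varphi|^2+(u-2\nabla\varphi)\cdot\zeta+(p-1)|\zeta|^2.$$

Since $p>2$, the last two terms add up to at least $-|u-2\nabla\varphi|^2/4$. Therefore

$$LZ/Z\ge\varphi_t-\Delta\varphi-3|\nabla\varphi|^2-\tfrac54|u|^2. \tag{14}$$

Whenever the right side is non-negative we have $S(t,\tau)f\le Z$, and we may let $\beta\to0$.

Fix the numbers

$$\alpha=p-n,\qquad\kappa=\frac\alpha{2p},\qquad\varepsilon=\min\Big(\frac\kappa{12},\frac1{512p}\Big).$$

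Suppose that, for some $Q\ge1$,

$$|u(y,t)|^2\le\tfrac12\kappa\varepsilon\,t^{2\kappa-1}W(y)\quad(0<t<1),\qquad W=Q^2+|y|^2. \tag{15}$$

Take $\varphi=\varepsilon t^{2\kappa}W+nt$. Then $\varphi_t-\Delta\varphi\ge2\kappa\varepsilon t^{2\kappa-1}W$ and $3|\nabla\varphi|^2\le\kappa\varepsilon t^{2\kappa-1}W$. The right side of eq. (14) is non-negative, and so, for $0\le\tau<1$,

$$\big[S(1,\tau)f\big](0)\le e^{\,n+\varepsilon Q^2}\Big(\big[e^{(1-\tau)\Delta}f^p\big](0)\Big)^{1/p}. \tag{16}$$

### C. Heavy Balls

To use eq. (13) we must control the supremum of $u$ over hyperplanes. We do this by covering the places where the data are concentrated, in the spirit of the covering argument of [3].

Fix $\lambda>0$, and put $f_0=(|u_0|-\lambda)_+$ and $d\mu=f_0^p\,dx$. We may assume that $\mu(\mathbb R^n)=\lambda^pI$ is finite. Let $\eta>0$ be a small constant, to be chosen last. Call a ball $B(z,s)$ *heavy at time $t$* if

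$$t^{1+\alpha/2}\mu(B(z,s))\ge\eta s^2. \tag{17}$$

With the supremum taken over these balls, and understood as zero if there are none, define

$$\rho(x,t)=\sup\,(2s-|x-z|)_+,\qquad R=\rho/\sqrt t. \tag{18a}$$

Define also

$$m(x,t)=\eta^{-1}t^{p/2}\big[e^{t\Delta}f_0^p\big](x),\qquad a=\min(1,m^{1/p}). \tag{18b}$$

The quantities $R$ and $a$ are invariant under eq. (5), with $\lambda\to k\lambda$. The function $\rho$ is 1-Lipschitz in $x$, and

$$\rho^2\le4\eta^{-1}t^{1+\alpha/2}\mu(\mathbb R^n). \tag{19}$$

For $\tau\le t$ we have

$$R(x,\tau)\le(\tau/t)^{\alpha/4}R(x,t),\qquad m(x,\tau)\le(\tau/t)^{\alpha/2}m(x,t). \tag{20}$$

For the first inequality, let $k=(t/\tau)^{1/2+\alpha/4}\ge1$. If $B(z,s)$ is heavy at time $\tau$, then $B(z,ks)$ is heavy at time $t$, and $2ks-|x-z|\ge k(2s-|x-z|)$. The second inequality holds because $e^{-|x-y|^2/4t}$ increases with $t$.

Now let $\mathcal F$ be any family of balls heavy at time $t$, and put

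$$h_{\mathcal F}(\xi)=\sup_{B(z,s)\in\mathcal F}(2s-|\xi-z\cdot\hat e|)_+.$$

This function is 1-Lipschitz. The radii are bounded, so Vitali's covering lemma [5] gives countably many disjoint balls $B(z_i,s_i)\in\mathcal F$ such that every $B(z,s)\in\mathcal F$ meets one with $s\le2s_i$. For that one, $|z-z_i|\le3s_i$. Hence $h_{\mathcal F}\le\sum_i(7s_i-|\xi-z_i\cdot\hat e|)_+$, and

$$\int h_{\mathcal F}\,d\xi\le49\sum_is_i^2\le49\,\eta^{-1}t^{1+\alpha/2}\,\mu\Big(\bigcup\mathcal F\Big). \tag{21}$$

### D. A Pointwise Bound

We claim that there are $\delta,\eta\in(0,1)$, depending only on $n$ and $p$, such that

$$|u(x,t)|\le\lambda+\frac\delta{\sqrt t}\big(a(x,t)+R(x,t)\big)\qquad\text{for }0<t\le t_*:=\delta^2/\lambda^2. \tag{22}$$

By the *weak form* of eq. (22) we mean the same inequality with its first term $\lambda$ replaced by $2\lambda$. The main step is to show that the weak form on $\mathbb R^n\times(0,t)$, with $t\le t_*$, implies eq. (22) at time $t$.

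By translation and eq. (5), it suffices to treat $x=0$, $t=1$ and $\lambda\le\delta$. Put $R_0=R(0,1)$ and $Q=1+R_0$. A ball $B(0,s)$ with $2s>R_0$ is not heavy at time 1, so

$$\mu(B(0,s))<\eta s^2\qquad(s>R_0/2). \tag{23}$$

Summing over shells of unit width around $y$, we find

$$m(y,1)\le\sum_{j\ge0}e^{-j^2/4}(Q+|y|+j)^2\le CW(y). \tag{24}$$

Also $R(y,1)\le R_0+|y|$. Since $\kappa\le\alpha/4$ and $\kappa<1/2$, the weak form and eq. (20) give

$$|u(y,t)|\le C_1\delta\,t^{\kappa-1/2}W(y)^{1/2}\qquad(0<t<1),$$

with $C_1$ independent of $\delta$ and $\eta$. We fix $\delta$ so that $C_1^2\delta^2\le\kappa\varepsilon/2$. Then eqs. (15) and (16) hold.

*Large $R_0$.* Fix $\tau\in(0,1/64]$ so small that

$$49\,\tau^{\alpha/2}\le\frac\delta{16},\qquad 98\,\tau^{\alpha/2}\Big(1+\ln\frac1\tau\Big)\le\frac1{128p}. \tag{25}$$

Suppose that $R_0\ge1$. At time $\tau$, the weak form and eq. (20) give

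$$|u(y,\tau)|\le\frac{3\delta}{\sqrt\tau}+\frac\delta\tau\rho(y,\tau),\qquad\rho(y,\tau)\le\sqrt\tau\,(R_0+|y|). \tag{26}$$

Let $\mathcal F$ consist of the balls $B(z,s)$, heavy at time $\tau$, for which $|z|<R_0/2+2s$. No other ball contributes to $\rho(y,\tau)$ when $|y|\le R_0/2$. For such $y$ we therefore have $\rho(y,\tau)\le h_{\mathcal F}(y\cdot\hat e)$.

A ball of $\mathcal F$ satisfies

$$2s\le\rho(z,\tau)\le\tfrac18\big(\tfrac32R_0+2s\big).$$

Thus $s<R_0/6$, and the ball lies in $B(0,R_0)$. By eqs. (21) and (23), we may apply eq. (13) with

$$b=\frac{3\delta}{\sqrt\tau},\qquad h=\frac\delta\tau h_{\mathcal F},\qquad\Lambda=\frac1\tau,\qquad N=49\,\delta\,\tau^{\alpha/2}R_0^2.$$

Eqs. (8) and (25) show that at time 1

$$g\le b+2\sqrt N\le b+\frac{\delta R_0}2,\qquad E\le\frac e\tau\exp\Big(\frac{R_0^2}{128p}\Big). \tag{27}$$

By eq. (26), $v(y,\tau)_+$ vanishes for $|y|\le R_0/2$ and is at most $3|y|/\sqrt\tau$ elsewhere. For $|y|>R_0/2$, the heat kernel at time $1-\tau$ is at most $Ce^{-R_0^2/32}e^{-|y|^2/8}$. Since $\varepsilon Q^2\le R_0^2/(128p)$, eq. (16) yields

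$$\big[S(1,\tau)v(\tau)_+\big](0)\le\frac C{\sqrt\tau}\exp\Big(\frac{R_0^2}{128p}-\frac{R_0^2}{32p}\Big). \tag{28}$$

The product of this expression with $E$ is bounded independently of $R_0$. As $\hat e$ is arbitrary, eq. (13) gives

$$|u(0,1)|\le\delta R_0/2+C_2,$$

where $C_2$ depends on $n$ and $p$ but not on $\eta$. This proves eq. (22) when $R_0\ge R_1:=\max(1,2C_2/\delta)$.

*Bounded $R_0$.* Suppose that $R_0\le R_1$. By eqs. (11) and (16),

$$|u(0,1)|\le\lambda+\big[S(1,0)f_0\big](0)\le\lambda+e^{\,n+\varepsilon Q^2}\big(\eta\,m(0,1)\big)^{1/p}.$$

Eq. (24) bounds $m(0,1)$ by $C(1+R_1)^2$. The last term is therefore at most $C_3\eta^{1/p}a(0,1)$, with $C_3\ge2$ independent of $\eta$. We now fix $\eta$ by $C_3\eta^{1/p}=\delta$. This completes the main step.

*Continuation in time.* Return to the original variables and put $M=\|u_0\|_\infty$. Eq. (14) with $\varphi=5M^2t/4$ gives

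$$|u|\le\lambda+e^{5M^2t/4}\,t^{-1/2}(\eta m)^{1/p}.$$

For small $t$ the exponential is at most 2, and $m\le\eta^{-1}t^{p/2}M^p\le1$. Hence eq. (22) holds for small $t$.

Let $(0,T)$ be the largest interval, with $T\le t_*$, on which the weak form holds. By the main step, eq. (22) holds on $(0,T]$. The function $a+R$ is bounded at time $T$ and non-decreasing in time, and $\partial_tu$ is bounded. If $T<t_*$, the spare term $\lambda$ would therefore extend the weak form beyond $T$. Thus $T=t_*$, and eq. (22) is proved.

### E. Proof of the Upper Bound

Suppose that $\|u(t)\|_\infty\ge4\lambda$.

If $t\le t_*$, put $J=I/(\eta t^{n/2})$. Eqs. (18b) and (19), with $\lambda\sqrt t\le1$, give

$$\frac a{\sqrt t}\le\lambda J^{1/p},\qquad\frac R{\sqrt t}\le2\lambda(\lambda\sqrt t)^{p/2-1}J^{1/2}\le2\lambda J^{1/2}.$$

Eq. (22) then requires $3\le J^{1/p}+2J^{1/2}$. Hence $I\ge\eta t^{n/2}$.

If $t_*<t\le2t_*$, then $\|u(t_*)\|_\infty\ge4\lambda$ as well, and $I\ge\eta(t/2)^{n/2}$.

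If $t>2t_*$, let $\mathcal F$ be the family of all balls heavy at time $t_*$. By eq. (22),

$$u(x,t_*)\cdot\hat e\le2\lambda+(\delta/t_*)\,h_{\mathcal F}(x\cdot\hat e)$$

for every $x$. By eq. (21), the function $(\delta/t_*)h_{\mathcal F}$ has integral at most $N=49\eta^{-1}\lambda^nI$. The error term in eq. (13) now vanishes, and eq. (8) gives $4\lambda\le2\lambda+2\sqrt{N/t}$. Hence $I\ge\eta\lambda^{2-n}t/49$.

This proves eq. (3). Take $\lambda=\|u(t)\|_\infty/4$ and use $I\le\lambda^{-p}K^p$. The result is

$$\min\{\lambda^pt^{n/2},\ \lambda^{1/\gamma}t\}\le CK^p, \tag{29}$$

which is the upper bound in eq. (4a).

## 3. Cylindrical Symmetry

Write $x=(x_1,x')$ with $x'\in\mathbb R^{n-1}$, and let $r=|x'|$. Let $\theta>0$ and $\chi$ solve the heat equation in $x'$. Then

$$U=\Big(\frac\chi\theta,\ -\frac{2\nabla'\theta}\theta\Big) \tag{30}$$

solves eq. (1). Indeed, nothing depends on $x_1$, the transverse part is given by eq. (2), and

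$$(\partial_t-\Delta)(\chi/\theta)=2\nabla\ln\theta\cdot\nabla(\chi/\theta).$$

This quotient formula for a transported quantity is known; see Joseph [8], who also noticed that such a quantity need not decay in the inviscid limit.

We choose $\theta_0=(1+r^2)^{-n}$ and $\chi_0=(1+r^2)^{-n-1}$, so that

$$U(x,0)=\frac{(1,\ 4n\,x')}{1+r^2}. \tag{31}$$

This is an axial jet inside a line source. For $n=3$ the radial part behaves at large $r$ like the $1/r$ source studied in [11]. We have taken the source strong enough that $\theta_0$ is integrable.

Every derivative of $\theta_0$ or $\chi_0$ is bounded by a multiple of $\theta_0$, and the heat flow preserves such bounds. Hence $U$ and $\nabla U$ are bounded uniformly in time. For $t\ge1$ and $r\le\sqrt t$,

$$U_1=\frac{\int e^{-|x'-w|^2/4t}\chi_0(w)\,dw}{\int e^{-|x'-w|^2/4t}\theta_0(w)\,dw}\ge\frac{\int_{|w|<1}\chi_0\,dw}{e\int\theta_0\,dw}=:2c_0>0. \tag{32}$$

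The outflow keeps slow fluid from diffusing into the jet, and the axial velocity does not decay.

To obtain data in $L^p$ we cut off the jet. Let $u$ and $v$ be two solutions, bounded by $M$, with $|\nabla v|\le D$. Suppose that they agree initially on the cube $[-\ell,\ell]^n$. Since $L(u-v)=-(u-v)\cdot\nabla v$, we have $L|u-v|^2\le2D|u-v|^2$. The function

$$8M^2e^{(2D+M+1)t-\ell}\sum_i\cosh x_i$$

satisfies the opposite inequality and dominates $|u-v|^2$ initially. Therefore

$$|u-v|^2\le8nM^2\exp\big((2D+M+1)t+|x|-\ell\big). \tag{33}$$

Let $0\le\psi\le1$ be a fixed smooth function of compact support which equals 1 on $[-1,1]^n$. Given $T\ge1$, take $u_0=\psi(x/\ell)U(x,0)$, where $\ell$ is a large constant multiple of $T$. Eqs. (32) and (33) give $u_1(x,T)\ge c_0$ for $|x_1|\le T$ and $r\le\sqrt T$. Since $|U(x,0)|\le C/(1+r)$, we also have $\|u_0\|_q^q\le C_qT$ for every $q>n-1$.

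Now rescale by eq. (5), with $k=\lambda$ and $T=\lambda^2t$. For every pair $\lambda,t$ with $\lambda^2t\ge1$ we obtain a smooth, compactly supported datum $u_0^{\lambda,t}$ with

$$|u_0^{\lambda,t}|\le M\lambda,\qquad\|u_0^{\lambda,t}\|_q^q\le C_q\lambda^{q-n+2}t\qquad(q>n-1), \tag{34a}$$

where $M$ depends only on $n$. Its solution satisfies

$$|u(x,t)|\ge c_0\lambda\qquad\text{for }|x_1|\le\lambda t,\quad r\le\sqrt t. \tag{34b}$$

We can now prove the lower bound in eq. (4a). By scaling we may take $t=1$, so that $\Phi=\max(K,K^{p\gamma})$ with $p\gamma\ge1$.

If $K^p\ge C_p$, choose $\lambda\ge1$ with $C_p\lambda^{1/\gamma}=K^p$. Eq. (34) gives $\|u(1)\|_\infty\ge cK^{p\gamma}$.

If $K^p<C_p$, use eq. (2) with $\theta_0=1+\beta\psi$ and $\beta=K/(2\|\nabla\psi\|_p)$. Then $\|u_0\|_p\le K$, and

$$\|u(1)\|_\infty\ge\frac{2\beta}{1+\beta}\|\nabla e^{\Delta}\psi\|_\infty\ge cK.$$

In each case the lower bound is comparable to $\Phi$. The Theorem is proved.

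## 4. Two Applications

### A. The Decay of a Single Flow

The data of Section 3 depend on the time of observation. We now show that $\gamma$ is also the exact exponent for individual solutions.

Suppose that $u_0$ lies in weak $L^p$, which means that $d(\lambda)=\lambda^p|\{|u_0|>\lambda\}|$ is bounded. Fix $q\in(n,p)$. Then

$$\lambda^p\int\Big(\frac{|u_0|}\lambda-1\Big)_+^qdx=q\int_1^\infty(s-1)^{q-1}s^{-p}\,d(s\lambda)\,ds \tag{35}$$

is bounded in $\lambda$. Eq. (3), used with exponent $q$, therefore gives eq. (29) again, with a multiple of eq. (35) on the right. Since $\gamma\le n/2p$,

$$\|u(t)\|_\infty=O(t^{-\gamma})\qquad(t\to\infty). \tag{36}$$

If $u_0\in L^p$, then $d(\lambda)\to0$ as $\lambda\to0$. Dominated convergence in eq. (35) then improves eq. (36) to $o(t^{-\gamma})$.

For the converse, take pairs with $\lambda_j\le1$ and $\lambda_j^2t_j\ge1$. Enclose the support of each $u_0^{\lambda_j,t_j}$ in a cube so large that the right side of eq. (33), with $v$ the corresponding solution, is at most $(c_0\lambda_j/2)^2$ on the cylinder of eq. (34b) at time $t_j$. Translate the data so that these cubes are disjoint, and let $u_0$ be their sum. It is smooth and bounded with its derivatives. Its solution satisfies

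$$|u(x,t_j)|\ge c_0\lambda_j/2\quad\text{on the $j$-th cylinder.} \tag{37}$$

First take $\lambda_j=2^{-j}$ and $t_j=\lambda_j^{-1/\gamma}$ for $j\ge0$. By eq. (34a) and Chebyshev's inequality,

$$|\{|u_0|>\lambda\}|\le C\sum_{M\lambda_j>\lambda}\lambda^{-q}\lambda_j^{q-p}\le C\lambda^{-p}.$$

Thus $u_0$ lies in weak $L^p$. Since $\|u(t)\|_\infty$ is non-increasing, eqs. (36) and (37) give

$$c\,t^{-\gamma}\le\|u(t)\|_\infty\le C\,t^{-\gamma}\qquad\text{for all }t\ge1. \tag{38}$$

Next let $\omega(t)>0$ be any function that tends to zero. Put $\lambda_j=(2^jt_j)^{-\gamma}$. Because $2\gamma<1$, we can choose $t_j\ge1$, tending to infinity, such that $\lambda_j^2t_j\ge8^j$ and $j\,\omega(t_j)\le2^{-j\gamma}$. Then $\|u_0\|_p^p\le C\sum_j2^{-j}<\infty$, while eq. (37) gives

$$\|u(t_j)\|_\infty\ge c\,j\,\omega(t_j)\,t_j^{-\gamma},\qquad\|u(t_j)\|_p^p\ge c\,2^{-j}(\lambda_j^2t_j)^{(n-1)/2}\to\infty. \tag{39}$$

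The estimate $o(t^{-\gamma})$ is therefore the best possible for $L^p$ data. The same example shows that the $L^p$ norm of a solution can be unbounded in time, even in the plane, where the linear estimate for the maximum holds.

### B. Irrotational Flow

To isolate the effect of vorticity, we compare eq. (38) with what eq. (2) gives. The argument is of a standard kind for viscous Hamilton-Jacobi equations; related gradient estimates are in [2].

Let $u_0=\nabla\phi_0$ with $\|u_0\|_p\le K$. Then $u=\nabla\phi$ with $\phi=-2\ln\theta$. Morrey's inequality gives

$$|\phi(x,t)-\phi(y,t)|\le CK|x-y|^{1-n/p}$$

at $t=0$. This persists because the heat flow preserves order and commutes with translations. The calculation of eq. (7) shows that every second directional derivative of $\phi$ is at most $1/t$. Taking $y=x-tu(x,t)$, we obtain

$$t|u|^2/2\le\phi(x,t)-\phi(y,t)\le CK(t|u|)^{1-n/p}.$$

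Hence

$$\|u(t)\|_\infty\le CK^{p/(p+n)}\,t^{-n/(p+n)}. \tag{40}$$

For $p>n\ge3$ the exponents are strictly ordered:

$$\frac n{p+n}>\frac n{2p}>\frac1{p-n+2}.$$

For $L^6$ data in three dimensions, the bounds are $t^{-1/3}$ for irrotational flow, $t^{-1/4}$ for the heat equation and $t^{-1/5}$ for general flow.

Irrotational flows also show that the supremum in eq. (4a) is infinite for $1\le p<n$. Take $\theta_0=\exp(\beta\psi(x/s))$ with $\beta=Ks^{1-n/p}/(2\|\nabla\psi\|_p)$, so that $\|u_0\|_p=K$. As $s\to0$,

$$A:=\int(\theta_0-1)\,dx\ge s^n(e^\beta-1)\to\infty.$$

For small $s$ we have $\theta(0,1)\ge cA$, while $\theta(x,1)\le2$ at $|x|=1+2\sqrt{\ln A}$. The mean value theorem gives $\|u(1)\|_\infty\ge c\sqrt{\ln A}\to\infty$. Other times follow by scaling.

## 5. Conclusions

Plane Cole-Hopf solutions bound the components of every solution of the vector Burgers' equation, whether or not it is irrotational. A local form of this comparison gives the sharp $L^p$ to $L^\infty$ estimate, eq. (4), for all $n<p<\infty$ and data of any size. The slowest flows are thin jets shielded by their own transverse outflow. For these data in three or more dimensions, the non-linear term improves on the decay rate of the heat equation when the flow is irrotational, but can worsen it when there is vorticity.

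No estimate of this type holds for $p<n$. The endpoint $p=n$ is not settled here. The jets of Section 3 still give the lower bound in eq. (4a), but our proof of the upper bound requires $\alpha>0$.
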